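\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Siegel disks beyond small Jacobian]{Siegel disks for complex H\'enon maps\\ beyond small Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaidashev, Radu and Yampolsky proved that the golden-mean Siegel disk of a quadratic complex H\'enon map is bounded by a topological circle when the Jacobian is sufficiently small. We construct rotation numbers for which the same conclusion holds for all dissipative Jacobians outside a set of arbitrarily small area. We also show that for every dissipative Jacobian it holds for a dense set of rotation numbers. In both cases the circle is smooth.

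For the golden mean itself, we extend their theorem to the whole component of the set of Jacobians where the logarithm of the Siegel radius is harmonic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A quadratic H\'enon map with a fixed point of multipliers $\lambda$ and $\mu$ is affinely conjugate to
\[
H_{\lambda,\mu}(x,y)=\big((\lambda+\mu)x-\lambda\mu y+x^2,\;x\big).
\]
Its Jacobian is $\lambda\mu$. Throughout, $\lambda=e^{2\pi i\theta}$ with $\theta\in(0,1)$, and $\mu$ ranges over the unit disk $\D$. Up to a rotation, this is the set of all dissipative Jacobians. We allow the value $\mu=0$, for which the map reduces to the polynomial $\lambda x+x^2$.

If $\theta$ is irrational, there is a unique formal power series $\phi=\phi_{\theta,\mu}$ with values in $\C^2$ such that
\begin{equation}\label{eq:conj}
H_{\lambda,\mu}(\phi(z))=\phi(\lambda z),\qquad \phi(0)=0,\qquad \phi'(0)=(1,\lambda^{-1}).
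\end{equation}
We call its radius of convergence $R=R(\theta,\mu)$ the {\it Siegel radius}. When $R>0$, the {\it Siegel disk} of $H_{\lambda,\mu}$ and its boundary are
\[
\Delta=\Delta_{\theta,\mu}=\phi(\D_R),\qquad \partial\Delta=\overline\Delta\setminus\Delta .
\]
This agrees with the usual definition as the axis of the maximal linearization domain (Remark~\ref{rem:lin}). Let $p_k/q_k$ be the convergents of $\theta=[a_1,a_2,\dots]$, with $q_0=1$. The radius is positive for all $\mu\in\D$ when $\theta$ is a {\it Brjuno number}, that is, when
\[
B(\theta)=\sum_{k\ge0}\frac{\log q_{k+1}}{q_k}<\infty .
\]

We say that $\Delta$ is a {\it Jordan disk} if $\phi$ extends to a homeomorphism from $\overline{\D}_R$ onto $\overline\Delta$. Then $\partial\Delta$ is a topological circle, on which the map is conjugate to the rotation by $\theta$. We say that $\Delta$ is a {\it smooth Jordan disk} if the extension is a $C^\infty$ embedding. Our starting point is the following result of Gaidashev, Radu and Yampolsky.

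\medskip\noindent
{\bf Golden-mean Siegel disks for small Jacobian} \cite{GRY}. {\it Let $\theta_*=(\sqrt5-1)/2$. There is $\delta>0$ such that $\Delta_{\theta_*,\mu}$ is a Jordan disk whenever $|\mu|<\delta$.}

\medskip
The proof uses the hyperbolicity of a renormalization fixed point, and provides no value of $\delta$. The finer geometry of these circles was studied by Yampolsky and Yang \cite{YY} and by Yang \cite{Ya1,Ya2}. As far as we know, all published results on the topology of $\partial\Delta$ for dissipative H\'enon maps treat the map as a small perturbation of a polynomial.

Our main result replaces the small disk $|\mu|<\delta$ by nearly the entire dissipative range, at the price of changing the rotation number.

\begin{thmx}\label{thm:A}
Let $\eps>0$. Every interval in $(0,1)$ contains a Brjuno number $\theta$ with the following property. There is a set $E\subset\D$ of area less than $\eps$ such that $\Delta_{\theta,\mu}$ is a smooth Jordan disk for every $\mu\in\D\setminus E$.
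\end{thmx}

By the Borel--Cantelli Lemma, there is then a dense sequence $(\theta_k)$ such that, for almost every $\mu\in\D$, all but finitely many of the $\Delta_{\theta_k,\mu}$ are smooth Jordan disks. If the rotation number may depend on $\mu$, no Jacobian has to be excluded.

\begin{thmx}\label{thm:B}
For every $\mu\in\D$ there is a dense set of irrational $\theta\in(0,1)$ for which $R(\theta,\mu)>0$ and $\Delta_{\theta,\mu}$ is a smooth Jordan disk.
\end{thmx}

For a prescribed rotation number we prove a continuation principle. It takes the place of the $\lambda$-lemma, which fails in $\C^2$.

\begin{thmx}\label{thm:C}
The following statements hold.
\begin{itemize}
\item[(I)] Let $\theta$ be a Brjuno number, and let $U\subset\D$ be a domain on which $\log R(\theta,\cdot)$ is harmonic. If $\Delta_{\theta,\mu}$ is a Jordan disk for all $\mu$ in a subset of $U$ of positive area, then it is a Jordan disk for every $\mu\in U$, and its boundary moves holomorphically, locally over $U$.
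\item[(II)] The function $\log R(\theta_*,\cdot)$ is harmonic in a punctured neighborhood of $0$. Let $U_*\subset\D$ be the largest domain containing this neighborhood on which it is harmonic. Then $\Delta_{\theta_*,\mu}$ is a Jordan disk for every $\mu\in U_*$. Over no larger domain are these disks Jordan disks whose boundaries locally move holomorphically.
\end{itemize}
\end{thmx}

The statement one would most like to have is that $\Delta_{\theta_*,\mu}$ is a Jordan disk for every $\mu\in\D$. We do not prove this. Theorems~\ref{thm:A} and~\ref{thm:B} are obtained by inserting very large partial quotients, and we have no explicit estimate on the size of $U_*$. We also do not know whether $E$ can be taken of zero area.

In one variable, Siegel disks with smooth boundaries were first constructed by P\'erez-Marco for univalent maps, and by Avila, Buff and Ch\'eritat for quadratic polynomials and more general families \cite{Av,ABC1,ABC2}. The latter construction perturbs $\theta$ infinitely many times, so that each perturbation lowers the Siegel radius by an amount fixed in advance. The right perturbation is found by an intermediate value argument. Our proof of Theorem~\ref{thm:B} follows this scheme. Its new ingredient is a two-dimensional version (Proposition~\ref{prop:pert}) of the perturbation estimates in \cite{Ri,ABC1,ABC2}, valid for all $|\mu|<1$.

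An intermediate value argument tunes the radius of a single map, whereas in Theorem~\ref{thm:A} the same perturbations must lower the radii of a continuum of maps. We use instead the subharmonicity of $-\log R$ in $\mu$. It transfers to most of $\D$ the following theorem of Buff and Ch\'eritat on the case $\mu=0$, where $R$ is the conformal radius of the Siegel disk of $\lambda x+x^2$.

\medskip\noindent
{\bf Upper bound for quadratic Siegel disks} \cite{BC}. {\it There is a constant $C_0$ such that $-\log R(\theta,0)\ge B(\theta)-C_0$ for every Brjuno number $\theta$.}

\medskip
Transfers of this kind go back to Yoccoz \cite{Yo} and P\'erez-Marco \cite{PM}. They carry a bounded error, so they detect only large increments of $B(\theta)$, while we need a summable sequence of small ones. To bridge this gap we split one large increment into a binary tree of smaller and smaller ones, and select a branch by a martingale inequality.

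Theorem~\ref{thm:C} is modelled on the relation, due to Sullivan in one variable, between holomorphic motions of Siegel boundaries and harmonicity of the logarithm of the conformal radius; see \cite{Za}. Renormalization is used only in its part (II).

\section{The linearizing series and its radius}\label{sec:series}

Equation \eqref{eq:conj} says that $\phi(z)=(u(z),u(z/\lambda))$, where the series $u(z)=\sum_{n\ge1}u_nz^n$ satisfies $u_1=1$ and
\begin{equation}\label{eq:u}
u(\lambda z)-(\lambda+\mu)u(z)+\lambda\mu\, u(z/\lambda)=u(z)^2 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:rec}
\lambda^{1-n}(\lambda^{n-1}-1)(\lambda^n-\mu)\,u_n=\sum_{k=1}^{n-1}u_ku_{n-k},\qquad n\ge2 .
\end{equation}
Thus $u_n=u_n(\theta,\mu)$ is a rational function of $\lambda$ and $\mu$, which is regular when $\theta$ is irrational and $\mu\in\D$. We set
\[
V_\theta(\mu)=-\log R(\theta,\mu),
\]
with the convention that $V_\theta\equiv+\infty$ for rational $\theta$.

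\begin{lem}\label{lem:basic}
If $\theta$ is irrational, then $|u|\le4$ on $\D_R$, and
\begin{equation}\label{eq:sup}
V_\theta(\mu)=\sup_{n\ge1}\frac1n\log\frac{|u_n(\theta,\mu)|}{4}\ \ge\ -\log4 .
\end{equation}
For each $\mu\in\D$, the function $\theta\mapsto V_\theta(\mu)$ is lower semicontinuous on $(0,1)$.
\end{lem}

\begin{proof}
Let $M$ be the maximum of $|u|$ on a circle $|z|=r<R$. By \eqref{eq:u},
$M^2\le(1+|\lambda+\mu|+|\mu|)M\le4M$.
The Cauchy estimates give $|u_n|R^n\le4$. Together with Hadamard's formula for $R$, this proves \eqref{eq:sup}, and hence lower semicontinuity at irrational points.

Suppose that lower semicontinuity fails at a rational $p/q$. By Montel's Theorem, \eqref{eq:u} then has a holomorphic solution near $0$ with $\lambda=e^{2\pi ip/q}$ and $u'(0)=1$. For each $z$, the numbers $x_k=u(\lambda^kz)$ solve the system
\[
x_k^2=x_{k+1}-(\lambda+\mu)x_k+\lambda\mu x_{k-1},\qquad k\in\Z/q\Z .
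\]
As above, every solution satisfies $\max|x_k|\le4$. A compact algebraic subset of $\C^q$ is finite. So $u$ is constant, a contradiction.
\end{proof}

The next lemma is classical in one variable.

\begin{lem}\label{lem:inj}
If $R>0$, then $\phi$ is an injective immersion of $\D_R$. If $u$ extends continuously to $\overline\D_R$, then $\Delta$ is a Jordan disk. If the extension is $C^\infty$, then $\Delta$ is a smooth Jordan disk.
\end{lem}

\begin{proof}
Let $z,z'$ belong to $\D_R$, or to $\overline\D_R$ if $\phi$ extends continuously. Suppose that $\phi(z)=\phi(z')$. The map $\zeta\mapsto\phi(\zeta z)-\phi(\zeta z')$ is continuous on $\overline\D$ and holomorphic in $\D$. By \eqref{eq:conj} it vanishes at the points $\lambda^k$, $k\ge0$, hence on the unit circle, hence identically. Its derivative at $0$ gives $z=z'$.

Similarly, the identity
\begin{equation}\label{eq:tangent}
DH_{\lambda,\mu}(\phi(z))\,\phi'(z)=\lambda\phi'(\lambda z)
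\end{equation}
shows that if $\phi'(z)=0$, then $\zeta\mapsto\phi'(\zeta z)$ vanishes identically. This contradicts $\phi'(0)\ne0$. The argument applies to $|z|=R$ when the extension is $C^1$.
\end{proof}

\section{Small divisors and perturbations of the rotation number}\label{sec:pert}

For irrational $\theta$ and $N\ge0$, denote the tail of the Brjuno sum by
\[
B_N(\theta)=\sum_{k\ge N}\frac{\log q_{k+1}}{q_k}.
\]
In this section we show that a small perturbation of $\theta$ raises $V$ by no more than this tail. It is important for Theorem~\ref{thm:A} that the tail appears with coefficient exactly $1$.

\subsection{Counting small divisors}
By a {\it tree} we mean a finite rooted tree in which every internal (non-leaf) vertex has at least two children. If $v$ is a vertex, let $m(v)+1$ be the number of leaves of the subtree rooted at $v$. If $v_1,\dots,v_l$ are pairwise incomparable proper descendants of an internal vertex $v$, then
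\begin{equation}\label{eq:tree}
m(v)\ge1+m(v_1)+\dots+m(v_l).
\end{equation}
In a tree with $n$ leaves, the sum of $m$ over any set of pairwise incomparable vertices is at most $n-1$.

Let $\|x\|$ be the distance from $x$ to $\Z$. Recall that $|\theta-p_k/q_k|<1/(q_kq_{k+1})$, and that $\|d\theta\|>1/(2q_k)$ for $1\le d<q_k$. The following is a form of Davie's refinement \cite{Da} of the Siegel--Brjuno counting lemma.

\begin{lem}\label{lem:count}
In a tree with $n$ leaves, the number of internal vertices $v$ with $\|m(v)\theta\|\le1/(8q_k)$ is at most
\[
(n-1)\Big(\frac1{q_k}+\frac{16}{q_{k+1}}\Big).
\]
\end{lem}

\begin{proof}
Write $q=q_k$ and $L=q_{k+1}/8$. Call the vertices in question {\it marked}. A marked vertex is {\it large} if $m(v)\ge L$, and {\it small} otherwise. If $v$ is small, then $\|m(v)p_k/q\|<1/(4q)$. So $m(v)p_k/q$ is an integer, and
\begin{equation}\label{eq:small}
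\|m(v)\theta\|\le \frac{m(v)}{q\,q_{k+1}} .
\end{equation}
The {\it successors} of a marked vertex $v$ are its marked proper descendants $v_1,\dots,v_l$ which are not separated from $v$ by another marked vertex. Put $d(v)=m(v)-\sum m(v_i)$. Then $d(v)\ge1$ by \eqref{eq:tree}, and the sum of all the $d(v)$ is at most $n-1$. We distinguish three cases.

(a) {\it The vertex $v$ has at least two large successors.} The large vertices form a forest under the successor relation, and $v$ is a branching vertex of it. The terminal vertices of this forest are pairwise incomparable, so there are at most $(n-1)/L$ of them. The same bound therefore holds for the branching vertices.

(b) {\it The sum of $m$ over the small successors of $v$ is at least $L$.} Then $v$ is large. The small successors of large vertices are pairwise incomparable. So there are at most $(n-1)/L$ such $v$.

(c) {\it Neither of the above holds.} Then \eqref{eq:small} gives
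\[
\|d(v)\theta\|\le\frac1{8q}+\frac1{8q}+\frac{L}{q\,q_{k+1}}<\frac1{2q}.
\]
Hence $d(v)\ge q$, and there are at most $(n-1)/q$ such $v$.
\end{proof}

Fix $N\ge0$. For $m\ge1$, put $W(m)=1/\|m\theta\|$ if $\|m\theta\|\le1/(8q_N)$, and $W(m)=1$ otherwise. Since $|\lambda^m-1|\ge4\|m\theta\|$,
\begin{equation}\label{eq:W}
|\lambda^m-1|^{-1}\le2q_NW(m).
\end{equation}
Let $\Pi_n$ be the maximum, over all trees with $n$ leaves, of the product of $W(m(v))$ over the internal vertices. Then $\Pi_1=1$. Joining trees at a new root, we see that
\begin{equation}\label{eq:super}
\Pi_n\ge W(n-1)\,\Pi_{n_1}\cdots\Pi_{n_l}\qquad\text{if } l\ge2,\ \ n_1+\dots+n_l=n .
\end{equation}
If $\|m\theta\|\le1/(8q_N)$ and $k\ge N$ is the largest index with $\|m\theta\|\le1/(8q_k)$, then $W(m)<8q_{k+1}$. So Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:Pi}
\log\Pi_n\le(n-1)\sum_{k\ge N}\Big(\frac1{q_k}+\frac{16}{q_{k+1}}\Big)\log(8q_{k+1})\le(n-1)\big(B_N(\theta)+\gamma_N\big).
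\end{equation}
Here $\gamma_N\to0$ is a sequence independent of $\theta$, because $q_k\ge2^{(k-1)/2}$.

\begin{lem}\label{lem:crude}
For every Brjuno number $\theta$ and every $\mu\in\D$,
\[
V_\theta(\mu)\le B(\theta)+\gamma_0+\log\frac{8}{1-|\mu|}.
\]
\end{lem}

\begin{proof}
Take $N=0$. By \eqref{eq:rec}, \eqref{eq:W}, \eqref{eq:super} and induction,
\[
|u_n|\le \Big(\frac{2}{1-|\mu|}\Big)^{n-1}\Pi_n\,c_{n-1},
\]
where $c_{n-1}\le4^{n-1}$ is the Catalan number. Now apply \eqref{eq:Pi}.
\end{proof}

\subsection{Coordinates along the Siegel disk}

\begin{lem}\label{lem:psi}
Suppose that $R=R(\theta,\mu)>0$. There is a holomorphic map $\psi:\D_R\to\C^2$ such that
\[
\det(\phi',\psi)\equiv1\quad\text{and}\quad DH_{\lambda,\mu}(\phi(z))\,\psi(z)=\mu\psi(\lambda z).
\]
\end{lem}

\begin{proof}
The two components of $\phi'$ have no common zero. So there is a holomorphic map $\nu:\D_R\to\C^2$ with $\det(\phi',\nu)\equiv1$. Since the Jacobian equals $\lambda\mu$, equation \eqref{eq:tangent} implies that
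\[
DH_{\lambda,\mu}(\phi(z))\,\nu(z)=\alpha(z)\phi'(\lambda z)+\mu\,\nu(\lambda z)
\]
for some function $\alpha(z)=\sum\alpha_kz^k$ holomorphic in $\D_R$. The map $\psi=\nu+h\phi'$ has the required properties if $\mu h(\lambda z)-\lambda h(z)=\alpha(z)$. This equation is solved by
\[
h(z)=\sum_{k\ge0}\frac{\alpha_k}{\mu\lambda^k-\lambda}\,z^k .
\]
The series converges in $\D_R$, because $|\mu\lambda^k-\lambda|\ge1-|\mu|$.
\end{proof}

Put $\Phi(z,w)=\phi(z)+w\psi(z)$. By Lemmas~\ref{lem:inj} and~\ref{lem:psi}, for every $r<R$ the map $\Phi$ is biholomorphic on a neighborhood of $\overline\D_r\times\{0\}$, and near this set
\begin{equation}\label{eq:normal}
\Phi^{-1}\circ H_{\lambda,\mu}\circ\Phi(z,w)=(\lambda z,\mu w)+O(w^2).
\end{equation}

\begin{remark}\label{rem:lin}
Let $\mu\ne0$. By \eqref{eq:normal} and Poincar\'e's classical argument, the maps $H_{\lambda,\mu}^{-n}\circ\Phi(\lambda^nz,\mu^nw)$ converge on $\D_R\times\C$ to a linearization of $H_{\lambda,\mu}$. Conversely, the restriction of any linearization to its neutral axis is $\phi$, up to rescaling. So $R>0$ exactly when the fixed point is semi-Siegel, and $\Delta$ is the Siegel disk in the sense of \cite{GRY}.
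\end{remark}

\subsection{The radius of a perturbed Siegel disk}

\begin{prop}\label{prop:pert}
Let $\mu\in\D$, and suppose that $V_\theta(\mu)<\infty$. Let $\theta_j$ be irrational numbers, and let $N_j\to\infty$ be integers such that
$q_{N_j}(\theta_j)\,|\theta_j-\theta|\to0$.
Then
\[
\limsup_{j\to\infty}V_{\theta_j}(\mu)\le V_\theta(\mu)+\limsup_{j\to\infty}B_{N_j}(\theta_j).
\]
\end{prop}

\begin{proof}
Put $\lambda_j=e^{2\pi i\theta_j}$ and $\delta_j=|\theta_j-\theta|$. We may assume that $\delta_j>0$ and $B_{N_j}(\theta_j)<\infty$. Fix $r<R(\theta,\mu)$ and $0<s<s'<1$.

Let $A_j$ be the linear map which sends $(1,\lambda^{-1})$ to $(1,\lambda_j^{-1})$ and fixes $(\mu,1)$. Then $A_j=\mathrm{Id}+O(\delta_j)$. The vector $(\mu,1)$ spans the $\mu$-eigenspace of both $DH_{\lambda,\mu}(0)$ and $DH_{\lambda_j,\mu}(0)$, so $\psi(0)$ is a multiple of it. Set
\[
\Phi_j(z,w)=A_j\Phi\big(rz,\sqrt{\delta_j}\,w\big),\qquad G_j=\Phi_j^{-1}\circ H_{\lambda_j,\mu}\circ\Phi_j .
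\]
For large $j$ the map $G_j$ is defined near the closed unit bidisk. It fixes $0$, and its derivative there is $\operatorname{diag}(\lambda_j,\mu)$. On bounded sets we have $A_j^{-1}\circ H_{\lambda_j,\mu}\circ A_j=H_{\lambda,\mu}+O(\delta_j)$. Hence \eqref{eq:normal} gives
\[
G_j(z,w)=(\lambda_jz+g_1,\ \mu w+g_2),\qquad |g_1|\le C\delta_j,\quad|g_2|\le C\sqrt{\delta_j}
\]
on the bidisk. Here $g_1$ and $g_2$ vanish to second order at $0$, and $C$ does not depend on $j$. The Taylor coefficients of $g_1$ and $g_2$ obey the same bounds.

Consider the formal solution $Z(\zeta)=(\zeta,0)+\sum_{n\ge2}(z_n,w_n)\zeta^n$ of the equation $G_j(Z(\zeta))=Z(\lambda_j\zeta)$. The numbers $(\lambda_j^n-\lambda_j)z_n$ and $(\lambda_j^n-\mu)w_n$ are the coefficients of $\zeta^n$ in $g_1\circ Z$ and $g_2\circ Z$. Put $b_1=1$ and $b_n=\max(|z_n|,|w_n|)$. Define $W$ and $\Pi_n$ using $\theta_j$ and $N_j$. There are $l+1$ monomials of degree $l$, so \eqref{eq:W} gives
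\[
b_n\le\kappa_j\,W(n-1)\sum_{l\ge2}(l+1)\sum_{n_1+\dots+n_l=n}b_{n_1}\cdots b_{n_l},
\]
where
\[
\kappa_j=\max\Big(2Cq_{N_j}(\theta_j)\,\delta_j,\ \frac{C\sqrt{\delta_j}}{1-|\mu|}\Big)\longrightarrow0 .
\]
By \eqref{eq:super} and induction, $b_n\le\Pi_n\sigma_n$, where $\sigma=\sum_{n\ge1}\sigma_n\zeta^n$ is the formal solution of
\[
\sigma=\zeta+\kappa_j\sum_{l\ge2}(l+1)\sigma^l .
\]
For large $j$ we have $s+\kappa_j\sum_{l\ge2}(l+1)(s')^l\le s'$. The series $\sigma$ is the coefficientwise increasing limit of the iterates of the right-hand side, starting from $0$. Each iterate is at most $s'$ at $\zeta=s$. Therefore $\sum\sigma_ns^n\le s'$.

By \eqref{eq:Pi}, the series $Z$ converges for $|\zeta|<s\exp(-B_{N_j}(\theta_j)-\gamma_{N_j})$, with values in the unit bidisk. By uniqueness of the formal solution, $\Phi_j(Z(\zeta))=\phi_{\theta_j,\mu}(r\zeta)$. Thus
\[
R(\theta_j,\mu)\ge rs\exp\big(-B_{N_j}(\theta_j)-\gamma_{N_j}\big)
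\]
for all large $j$. It remains to let $r\to R(\theta,\mu)$ and $s\to1$.
\end{proof}

\section{Proof of Theorems A and B}\label{sec:AB}

\subsection{A criterion for smoothness}\label{ss:smooth}
Fix a compact set $Q\subset\D$ and a sequence of positive numbers $(\eta_n)_{n\ge0}$. Choose integers $k_0<k_1<\cdots$ such that
\[
e^{-\eta_nk}\le k^{-n}\qquad\text{for all }k\ge k_n .
\]
Let $\theta$ be irrational. We say that a closed interval $I$, with $\theta$ in its interior, is {\it $(\theta,n)$-adapted} if $|I|\le2^{-n}$ and
\[
|u_k(x,\mu)-u_k(\theta,\mu)|\le8^{-k}
\]
for all irrational $x\in I$, all $\mu\in Q$ and all $k\le k_{n+1}$. Every sufficiently short interval around $\theta$ is $(\theta,n)$-adapted.

\begin{lem}\label{lem:smooth}
Let $I_n$ be $(\theta_n,n)$-adapted intervals with a common point $\theta$, and let $\mu\in Q$. Suppose that
\[
V_{\theta_n}(\mu)+\eta_n\le V_\theta(\mu)<\infty\qquad\text{for all large }n .
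\]
Then $\Delta_{\theta,\mu}$ is a smooth Jordan disk.
\end{lem}

\begin{proof}
The number $\theta$ is irrational, since $V_\theta(\mu)<\infty$. Let $R=R(\theta,\mu)\le4$. For large $n$ and $k_n\le k\le k_{n+1}$, formula \eqref{eq:sup} gives
\[
|u_k(\theta,\mu)|R^k\le|u_k(\theta_n,\mu)|R^k+2^{-k}\le4e^{-\eta_nk}+2^{-k}\le4k^{-n}+2^{-k}.
\]
So $|u_k(\theta,\mu)|R^k$ decays faster than any power of $k$. Hence $u$ is $C^\infty$ on $\overline\D_R$, and Lemma~\ref{lem:inj} applies.
\end{proof}

\subsection{A fixed Jacobian}
In this subsection $\mu\in\D$ is fixed, and we write $V(\theta)$ for $V_\theta(\mu)$. Given Proposition~\ref{prop:pert}, the argument is that of \cite{Av,ABC2}.

\begin{lem}\label{lem:ivt}
If $V(\theta)<y<\infty$, then there are numbers $\theta'$ arbitrarily close to $\theta$ with $V(\theta')=y$.
\end{lem}

\begin{proof}
Take a rational $p/q>\theta$ close to $\theta$. By lower semicontinuity, there is a largest $\theta'\in[\theta,p/q]$ with $V(\theta')\le y$. It is irrational, say $\theta'=[a_1,a_2,\dots]$, with denominators $q_k$. The numbers
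\[
x_N=[a_1,\dots,a_{N-1},a_N+1,1,1,\dots]
\]
lie alternately on the two sides of $\theta'$. They satisfy $|x_N-\theta'|\le2/q_N^2$, $q_N(x_N)\le2q_N$ and $B_N(x_N)\to0$. By Proposition~\ref{prop:pert}, $\limsup V(x_N)\le V(\theta')$. The maximality of $\theta'$ now forces $V(\theta')=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\theta_0$ be a Brjuno number in a given open interval. Put $y=V(\theta_0)+1$, $\eta_n=2^{-n}$ and $Q=\{\mu\}$. Using Lemmas~\ref{lem:ivt} and~\ref{lem:basic}, choose inductively numbers $\theta_n$ and nested $(\theta_n,n)$-adapted intervals $I_n$, inside the given interval, such that
\[
V(\theta_n)=y-\eta_n,\qquad\text{and}\qquad V\ge y-2\eta_n\ \text{ on }I_n .
\]
Let $\theta$ be the common point of the $I_n$. Then $V(\theta)\ge y$, and $V(\theta)\le y$ by lower semicontinuity. Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\subsection{Increments of the Brjuno sum}
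We turn to Theorem~\ref{thm:A}. Fix $\rho<1$. Let $\mathrm m$ be the normalized area measure on $\D_\rho$, and let $\|\cdot\|_1$ be the norm of $L^1(\mathrm m)$. From now on we regard $V_\theta$, for Brjuno $\theta$, as an element of this space.

By \eqref{eq:sup} and Lemma~\ref{lem:crude}, $V_\theta$ is a locally bounded supremum of a sequence of subharmonic functions. So it agrees almost everywhere with a subharmonic function. A uniformly bounded family of subharmonic functions on $\D_\rho$ is relatively compact in $L^1(\mathrm m)$. Both facts are standard; see \cite[Chapter~III]{Ho}. Consequently,
\begin{equation}\label{eq:compact}
\{V_\theta:\ B(\theta)\le M\}\ \text{ is relatively compact in }L^1(\mathrm m)\text{ for every }M .
\end{equation}
Applying the sub-mean value inequality to each term of \eqref{eq:sup}, and then the theorem of Buff and Ch\'eritat, we obtain
\begin{equation}\label{eq:mean}
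\int V_\theta\,d\mathrm m\ \ge\ V_\theta(0)\ \ge\ B(\theta)-C_0 .
\end{equation}

Let $\theta$ be a Brjuno number and $t>0$. A {\it $t$-perturbation} of $\theta$ is a sequence of Brjuno numbers $\theta_j\to\theta$ such that $B(\theta_j)\to B(\theta)+t$. Let $S_0(\theta,t)$ be the set of all limits in $L^1(\mathrm m)$ of sequences $V_{\theta_j}$, where $(\theta_j)$ is a $t$-perturbation of $\theta$.

\begin{lem}\label{lem:S0}
The set $S_0(\theta,t)$ is compact and non-empty. There is a constant $C_\rho$, depending only on $\rho$, such that every $f\in S_0(\theta,t)$ satisfies
\[
0\le f-V_\theta\le t\quad\text{almost everywhere},\qquad \int(f-V_\theta)\,d\mathrm m\ge t-C_\rho .
\]
\end{lem}

\begin{proof}
If $\theta=[a_1,a_2,\dots]$, then the numbers $[a_1,\dots,a_j,\lceil e^{tq_j}\rceil,1,1,\dots]$ form a $t$-perturbation. By \eqref{eq:compact}, the set $S_0(\theta,t)$ is non-empty and relatively compact. It is closed by a diagonal argument.

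Let $V_{\theta_j}\to f$ along a $t$-perturbation. Passing to a subsequence, we may assume that the convergence holds almost everywhere. Lemma~\ref{lem:basic} gives $f\ge V_\theta$. Let $N_j\to\infty$ be the number of initial partial quotients shared by $\theta_j$ and $\theta$. Then $|\theta_j-\theta|\le q_{N_j}^{-2}$, and
\[
B_{N_j}(\theta_j)=B(\theta_j)-B(\theta)+B_{N_j}(\theta)\longrightarrow t .
\]
So Proposition~\ref{prop:pert} gives $f\le V_\theta+t$. The last inequality follows from \eqref{eq:mean} applied to $\theta_j$, and Lemma~\ref{lem:crude} applied to $\theta$.
\end{proof}

The last inequality is empty for small $t$. To make use of it, we need a large increment which can be halved indefinitely.

\begin{defn}
A {\it system} $S$ assigns to every Brjuno number $\theta$ and every $t>0$ a non-empty compact set $S(\theta,t)\subset S_0(\theta,t)$. Given a system $S$, let $S'(\theta,t)$ be the set of all $f\in L^1(\mathrm m)$ for which there exist
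\begin{itemize}
\item a $(t/2)$-perturbation $(\theta_j)$ of $\theta$ such that $V_{\theta_j}$ converges to some $g\in S(\theta,t/2)$, and
\item functions $f_j\in S(\theta_j,t/2)$ converging to $f$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:system}
There is a system $S$ with $S'=S$.
\end{prop}

\begin{proof}
We first check that $S'$ is a system whenever $S$ is. Choose $g\in S(\theta,t/2)$, a $(t/2)$-perturbation with $V_{\theta_j}\to g$, and any $f_j\in S(\theta_j,t/2)$. By \eqref{eq:compact}, the $f_j$ have a convergent subsequence. So $S'(\theta,t)$ is non-empty.

Next, let $f\in S'(\theta,t)$, with $\theta_j$ and $f_j$ as in the definition. Since $f_j\in S_0(\theta_j,t/2)$, there is a Brjuno number $\theta_j'$ for which
\[
|\theta'_j-\theta_j|,\qquad |B(\theta'_j)-B(\theta_j)-t/2|,\qquad \|V_{\theta'_j}-f_j\|_1
\]
are all less than $1/j$. Hence $f\in S_0(\theta,t)$. Finally, $S'(\theta,t)$ is closed. Indeed, given a convergent sequence of its elements, we pass to a subsequence along which the corresponding functions $g$ converge in the compact set $S(\theta,t/2)$, and take a diagonal sequence.

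Order the systems by inclusion. The operation $S\mapsto S'$ is monotone. Consider the family of systems with $S'\subset S$. It contains $S_0$. The intersection of a chain in this family is a system by compactness, and it belongs to the family by monotonicity. By Zorn's Lemma, the family has a minimal element $S$. Since $S''\subset S'\subset S$, minimality gives $S'=S$.
\end{proof}

\subsection{Construction of a tree of rotation numbers}
Fix a system $S$ with $S'=S$, an open interval $J\subset(0,1)$ and a number $T>0$. Put
\[
t_n=2^{-n}T,\qquad \eta_n=t_{2n}/8,\qquad Q=\overline\D_\rho,
\]
and define adapted intervals as in \S\ref{ss:smooth}. To every word $w\in\{0,1\}^n$, $n\ge0$, we will attach a Brjuno number $\theta_w$, a function $f_w\in S(\theta_w,t_n)$, and a $(\theta_w,n)$-adapted interval $I_w\subset J$. We write $V_w$ for $V_{\theta_w}$.

Once $\theta_w$ is known, we take $I_w$ inside the interval of the parent word, and so short that
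\begin{equation}\label{eq:lsc}
\big\|\max(V_w-V_x,\,0)\big\|_1\le2^{-n}\qquad\text{for all }x\in I_w .
\end{equation}
This is possible by Lemma~\ref{lem:basic} and dominated convergence.

For the empty word, take any Brjuno number $\theta_\emptyset\in J$ and any $f_\emptyset\in S(\theta_\emptyset,T)$. Suppose that the data are defined for a word $w$ of length $n$. Since $f_w\in S'(\theta_w,t_n)$, there are $\theta_j$, $g$ and $f_j$ as in the definition of $S'$. We set
\[
(\theta_{w0},f_{w0})=(\theta_w,g),\qquad(\theta_{w1},f_{w1})=(\theta_j,f_j).
\]
Here $j$ is chosen so large that $\theta_{w1}$ lies in the interior of $I_w$, that $B(\theta_{w1})\le B(\theta_w)+t_n$, and that the error
\[
e_w=\frac{|f_{w1}-f_w|+|V_{w1}-f_{w0}|}{t_n}
\]
satisfies $\|e_w\|_1\le2^{-n}/T$. This completes the construction.

Define the {\it slope} of a word $w$ of length $n$ to be the function
\[
s_w=\frac{f_w-V_w}{t_n}.
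\]
By Lemma~\ref{lem:S0}, and by direct computation for the last inequality,
\begin{equation}\label{eq:slopes}
0\le s_w\le1,\qquad \int(1-s_\emptyset)\,d\mathrm m\le\frac{C_\rho}T,\qquad \Big|s_w-\frac{s_{w0}+s_{w1}}2\Big|\le e_w .
\end{equation}
We choose representatives of the $f_w$ for which the pointwise inequalities hold everywhere in $\D_\rho$.

\subsection{Selection of a branch}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Equip $\{0,1\}^\N\times\D_\rho$ with the product $\Prob$ of the fair coin-tossing measure and $\mathrm m$. Let $\omega|n$ denote the word $\omega_1\dots\omega_n$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by $\omega|n$ and $\mu$. The random variables
\[
X_n(\omega,\mu)=1-s_{\omega|n}(\mu),\qquad Y_n(\omega,\mu)=e_{\omega|n}(\mu)
\]
are non-negative and $\mathcal F_n$-measurable. By construction and \eqref{eq:slopes},
\[
\E X_0\le\frac{C_\rho}T,\qquad\sum_{n\ge0}\E Y_n\le\frac2T,\qquad\E(X_{n+1}\mid\mathcal F_n)\le X_n+Y_n .
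\]
Let $\tau$ be the first $n$ with $X_n>1/4$. Then $\E X_{\min(\tau,n)}\le(C_\rho+2)/T$ for every $n$, so
$\Prob(\tau<\infty)\le4(C_\rho+2)/T$.
By Markov's inequality, the probability that $Y_n>1/8$ for some $n$ is at most $16/T$. Call a pair $(\omega,\mu)$ {\it good} if
\[
s_{\omega|n}(\mu)\ge\tfrac34\quad\text{and}\quad e_{\omega|n}(\mu)\le\tfrac18\qquad\text{for all }n\ge0 .
\]
We have shown that the pairs which are not good have probability at most $K/T$, where $K=4C_\rho+24$.

By Fubini's Theorem and the Borel--Cantelli Lemma, we can fix $\omega$ with the following two properties:
\begin{itemize}
\item[(i)] the set of $\mu\in\D_\rho$ for which $(\omega,\mu)$ is not good has $\mathrm m$-measure at most $2K/T$;
\item[(ii)] for all large $n$, one of the digits $\omega_{n+1},\dots,\omega_{2n}$ equals $1$.
\end{itemize}
From here on we write the subscript $n$ in place of $\omega|n$. The intervals $I_n$ are nested and shrink to a point $\theta=\lim\theta_n\in J$. We have $B(\theta_n)\le B(\theta_\emptyset)+2T$ for all $n$. By Lemmas~\ref{lem:crude} and~\ref{lem:basic}, $V_\theta$ is finite on $\D$, so $\theta$ is irrational. Each partial sum of $B$ is constant near $\theta$. Hence $B(\theta)\le B(\theta_\emptyset)+2T$, and $\theta$ is a Brjuno number. Summing \eqref{eq:lsc} over $n$ with $x=\theta$, we see that
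\begin{equation}\label{eq:limit}
V_\theta(\mu)\ge\limsup_{n\to\infty}V_n(\mu)\qquad\text{for almost every }\mu\in\D_\rho .
\end{equation}

Take $\mu$ such that $(\omega,\mu)$ is good and \eqref{eq:limit} holds. If $\omega_{n+1}=0$, then $V_{n+1}=V_n$. If $\omega_{n+1}=1$, then at the point $\mu$
\[
V_{n+1}-V_n=(f_{n+1}-f_n)+t_ns_n-t_{n+1}s_{n+1}\ \ge\ -\frac{t_n}8+\frac{3t_n}4-\frac{t_n}2=\frac{t_n}8 .
\]
Thus the sequence $V_n(\mu)$ is non-decreasing. By (ii) and \eqref{eq:limit}, for all large $n$,
\[
V_\theta(\mu)\ \ge\ V_{2n}(\mu)\ \ge\ V_n(\mu)+\frac{t_{2n}}8\ =\ V_n(\mu)+\eta_n .
\]
Lemma~\ref{lem:smooth} shows that $\Delta_{\theta,\mu}$ is a smooth Jordan disk.

The values of $\mu\in\D$ that we have excluded form a set of area at most $\pi(1-\rho^2)+2\pi K/T$, and $K$ depends only on $\rho$. This is less than $\eps$ if we first choose $\rho$ close to $1$, and then $T$ large.
\end{proof}

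\section{Proof of Theorem C}\label{sec:C}

\subsection{Continuation of Jordan disks}

\begin{proof}[Proof of part {\rm(I)}]
Let $\mathcal J\subset U$ be the set of $\mu$ for which $\Delta_{\theta,\mu}$ is a Jordan disk. We claim that if a round disk $D\subset U$ meets $\mathcal J$ in a set of positive area, then its center $\mu_0$ belongs to $\mathcal J$.

Choose a holomorphic function $g$ on $D$ with $\operatorname{Re}g=\log R(\theta,\cdot)$, and put
\[
v(\mu,z)=\sum_{n\ge1}u_n(\theta,\mu)\,e^{ng(\mu)}z^n .
\]
By Lemma~\ref{lem:basic}, $v$ is holomorphic on $D\times\D$ and $|v|\le4$. Let $r_k=1-1/k$, and define
\[
o_k(\mu)=\frac18\sup_{z\in\D}|v(\mu,r_kz)-v(\mu,z)|\ \le\ 1 .
\]
The function $v(\mu,\cdot)$ extends continuously to $\overline\D$ if and only if $o_k(\mu)\to0$. By Lemma~\ref{lem:inj}, this is equivalent to $\mu\in\mathcal J$.

For each $z$, the function $\log|v(\cdot,r_kz)-v(\cdot,z)|$ is subharmonic or identically $-\infty$. Applying the sub-mean value inequality and taking the supremum over $z$, we get
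\[
\log o_k(\mu_0)\le\frac1{\operatorname{area}D}\int_D\log o_k .
\]
The integrand is non-positive, and it tends to $-\infty$ on $D\cap\mathcal J$. By Fatou's Lemma, $o_k(\mu_0)\to0$. This proves the claim.

By the claim, every density point of $\mathcal J$ in $U$ is an interior point of $\mathcal J$, and the interior of $\mathcal J$ is closed in $U$. Since $U$ is connected, $\mathcal J=U$.

Finally, for $|z|=1$ the map $\mu\mapsto\phi_{\theta,\mu}(e^{g(\mu)}z)$ is a bounded pointwise limit of holomorphic maps on $D$, so it is holomorphic. It is injective in $z$ by Lemma~\ref{lem:inj}. This is the required holomorphic motion of the boundary.
\end{proof}

\subsection{The golden-mean family}

\begin{lem}\label{lem:harm}
Let $\theta$ be a Brjuno number. Suppose that $\Delta_{\theta,\mu}$ is a Jordan disk for all $\mu$ in an open set $D\subset\D$, and that there is a holomorphic map $\mathbf c:D\to\C^2$ with $\mathbf c(\mu)\in\partial\Delta_{\theta,\mu}$. Then $\log R(\theta,\cdot)$ is harmonic in $D$.
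\end{lem}

\begin{proof}
Write $\mathbf c(\mu)=\phi_{\theta,\mu}(z_\mu)$, where $|z_\mu|=R(\theta,\mu)$. Let $\pi_1$ be the projection onto the first coordinate. Since the points $\lambda^k$ are equidistributed on the circle,
\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\lambda^{-k}\pi_1H_{\lambda,\mu}^k(\mathbf c(\mu))=\int_0^1e^{-2\pi it}\,u(e^{2\pi it}z_\mu)\,dt=z_\mu .
\]
The averages on the left are holomorphic in $\mu$ and bounded by $4$. So $z_\mu$ is a non-vanishing holomorphic function of $\mu$, and $\log|z_\mu|$ is harmonic.
\end{proof}

\begin{proof}[Proof of part {\rm(II)}]
By \cite{GRY}, $\Delta_{\theta_*,\mu}$ is a Jordan disk for $|\mu|<\delta$. A holomorphically moving point of its boundary is provided by the renormalization theory of \cite{GRY,Ya1}, in the form summarized in \cite[\S2]{Ya2}.

After decreasing $\delta$, for $0<|\mu|<\delta$ all the renormalizations of the map are defined on fixed domains, by means of successive coordinate changes $\Psi_0,\Psi_1,\dots$. The points $\Psi_0\circ\dots\circ\Psi_n(0,0)$ stay in a bounded set and converge to a point $\mathbf c(\mu)\in\partial\Delta_{\theta_*,\mu}$, called the {\it cap}. The map $\Psi_0$ is affine and depends holomorphically on $\mu$. Each $\Psi_{n+1}$ is built from an inverse branch of the first coordinate of the $n$-th renormalization, and from an affine map which normalizes a simple critical point and its critical value. By induction, all the $\Psi_n$ depend holomorphically on $\mu$. Hence so does $\mathbf c$, by Vitali's Theorem.

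Lemma~\ref{lem:harm} now shows that $\log R(\theta_*,\cdot)$ is harmonic for $0<|\mu|<\delta$, and part (I) applies to $U_*$. If the disks are Jordan disks with locally holomorphically moving boundaries over some domain $U\supset U_*$, then $\log R(\theta_*,\cdot)$ is harmonic in $U$ by Lemma~\ref{lem:harm}. Therefore $U=U_*$.
\end{proof}

\end{document}
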